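\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[The convergence rate of expected improvement]{Zooming-in on a Gaussian field:\\ The convergence rate of expected improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
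The expected improvement algorithm searches for the supremum of a Gaussian field by evaluating it where the conditional mean gain over the current record is largest. We determine its almost sure rate of convergence for Brownian motion and for Mat\'ern fields of smoothness $\nu\neq2$ on a $d$-dimensional cube. After $n$ noise-free evaluations the error is at most $\exp(-cn^\gamma)$, where $\gamma=2\nu/(2\nu+d)$ for $\nu<2$ and $\gamma=2\nu/d$ for $\nu>2$. It is at least $\exp(-Cn^\gamma)$ whenever the supremum is attained in the interior. The rates previously known for this algorithm and these priors were polynomial. We also show that all moments of the error decay at a stretched exponential rate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $X$ be a continuous centred Gaussian field on $D=[0,1]^d$, with supremum $M$ attained at the point~$\tau$. The field is evaluated at points $t_1,t_2,\ldots$, and we write
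\[M_n=\max_{i\leq n}X_{t_i},\qquad \Delta_n=M-M_n,\qquad \F_n=\sigma(X_{t_1},\ldots,X_{t_n})\]
for the record, its error and the available information. After a fixed initial design, the \emph{expected improvement} algorithm chooses
\begin{equation}\label{eq:EI}
t_{n+1}\in\operatorname*{argmax}_{t\in D}\ \e\big((X_t-M_n)^+\mid\F_n\big).
\end{equation}
The subject of this paper is the speed at which $\Delta_n$ tends to zero. For a field of Mat\'ern smoothness $\nu>0$, see~\eqref{eq:A} below, put
\begin{equation}\label{eq:gamma}
\gamma=\begin{cases}2\nu/(2\nu+d),&\nu\leq2,\\ 2\nu/d,&\nu>2.\end{cases}
\end{equation}
We prove that almost surely there are $c,C\in(0,\infty)$ such that, for all large $n$,
\begin{equation}\label{eq:main}
\exp(-Cn^\gamma)\leq\Delta_n\leq\exp(-cn^\gamma).
\end{equation}
The upper bound holds without restriction. The lower bound requires that $\nu\neq2$ and that $\tau$ is an interior point. For Brownian motion, in particular, $\log(1/\Delta_n)$ is a.s.\ of exact order $\sqrt n$.

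The rule~\eqref{eq:EI} dates from the 1970s~\cite{MTZ}, and since~\cite{JSW} it has been a standard method for optimizing functions that are expensive to evaluate. It is derived from the hypothesis that the objective is a sample of $X$, so its performance on such samples is a basic question. Consistency is well understood~\cite{Locatelli,VB,BBG}, but the rate has remained open even for Brownian motion. To our knowledge only polynomial upper bounds were available, and these do not separate the algorithm from a regular grid.

Our approach has a parallel in the analysis of regular grids by Bisewski and Ivanovs~\cite{BI}. They view the discretization error of a L\'evy process as a functional of the process zoomed in at its supremum. Their key step, \cite[Lem.~3]{BI}, bounds this functional uniformly in the length of the zoomed-in time interval, and it succeeds because the two sides of the supremum are treated together. We prove bounds of a similar kind for the zoomed-in fields
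\begin{equation}\label{eq:zoom}
X^{(k)}_u=2^{k\nu}\big(X_{\tau+2^{-k}u}-M\big),\qquad u\in2^k(D-\tau).
\end{equation}
An adaptive design sees many zoom levels $k$ at once, so our bounds must hold jointly in $k$. Moreover, the path representation of Bertoin~\cite{Bertoin} used in~\cite{BI} is not available for fields, and it has to be replaced by Gaussian arguments.

The exponent~\eqref{eq:gamma} can be guessed as follows. If the design has spacing $h$ near $t$, then the conditional standard deviation of $X_t$ is about $h^\nu$. The expected improvement at $t$ falls below $e^{-K}$ once $\sqrt K h^\nu$ is smaller than $M-X_t$. Achieving this everywhere should take
\[n\approx K^{d/(2\nu)}\int_D\big(M-X_t+e^{-K}\big)^{-d/\nu}\D t\approx K^{d/(2\nu)}\int_D\big(|t-\tau|^{\nu\wedge2}+e^{-K}\big)^{-d/\nu}\D t\]
evaluations. The last integral is of order $K$ for $\nu<2$, and it is bounded for $\nu>2$. The main gap in this reasoning is that the algorithm compares with $M_n$ and not with $M$. It also looks at one point at a time, so it might spend its effort on a lower peak while a higher one stays unobserved. We close this gap by showing that, with high conditional probability, $\Delta_n$ is not much larger than the maximal value in~\eqref{eq:EI}.

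{\it Paper structure}:
Section~\ref{sec:prelim} contains the assumption, examples and three Gaussian lemmas. The zoomed-in fields are studied in Section~\ref{sec:zoom}, and the probability of an unobserved exceedance in Section~\ref{sec:exceed}. Section~\ref{sec:upper} gives the upper bound in~\eqref{eq:main} and a bound on the moments of $\Delta_n$. Section~\ref{sec:lower} gives the lower bound. The auxiliary lemmas are proved in Appendix~\ref{app}.

{\it Literature overview}:
Brownian motion was proposed as a model of an unknown objective by Kushner~\cite{Kushner}. For objectives in a ball of the reproducing kernel Hilbert space, Bull~\cite{Bull} showed that expected improvement has error at most of order $n^{-(\nu\wedge1)/d}$, up to logarithms, and that no algorithm beats $n^{-\nu/d}$ in the worst case. Polynomial rates for objectives sampled from the prior are given in~\cite{WWCP}, and cumulative regret is studied in~\cite{Wang26}. Exponential convergence of expected improvement is known in a different setting, namely for the Gaussian kernel and analytic objectives of one variable~\cite{Yarotsky}.

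Faster than polynomial rates have been obtained for other algorithms, designed for that purpose: see~\cite{dFSZ} for smooth priors and~\cite{CHH,GVM} for Brownian motion. The algorithm of~\cite{GVM} reaches accuracy $\delta$ with probability $1-\delta$ after $\mathrm O(\log^2(1/\delta))$ evaluations on average. These methods contain a confidence margin or offset tuned to cover the supremum, and~\eqref{eq:EI} contains nothing of the kind. A lower bound for arbitrary algorithms on Wiener space is given in~\cite{Calvin}.

Zooming-in at the supremum originates in~\cite{AGP,Ivanovs}. Counting nearly optimal cells is the usual way to analyse optimistic algorithms~\cite{Munos}, and for Brownian motion their mean number is bounded in~\cite{GVM}. A 2026 preprint on near-maximizers of Gaussian processes, known to us only through its citation in~\cite{PW}, may overlap with our auxiliary Proposition~\ref{prop:near}.

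\section{Preliminaries and examples}\label{sec:prelim}
We write $|\cdot|$ for the maximum norm on $\R^d$ and put $f_\omega(t)=e^{\mathrm i\omega\cdot t}$. The letters $c,C$ denote positive constants which may change from line to line. They are deterministic unless stated otherwise.

\subsection{The smoothness assumption}
Throughout the paper we assume that, for some $\nu>0$,
\begin{equation}\label{eq:A}
c\,Q(\ell)\leq\Var\ell(X)\leq C\,Q(\ell),\qquad Q(\ell)=\int_{\R^d}|\ell(f_\omega)|^2(1+|\omega|^2)^{-\nu-d/2}\D\omega,
\end{equation}
for every finite real linear combination $\ell$ of evaluations at points of $D$. Equivalently, the reproducing kernel Hilbert space of $X$ is the Sobolev space $H^{\nu+d/2}(D)$ with an equivalent norm. Multiplying $X$ by a positive constant does not affect~\eqref{eq:EI}, so we take $\Var X_t\leq1$.

\subsection{Examples}
A Mat\'ern field of smoothness $\nu$ satisfies~\eqref{eq:A} for any choice of length scales. This includes the common choices $\nu=1/2$, $3/2$ and $5/2$.

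If $W$ is a Brownian motion on $[0,1]$ and $\xi$ is an independent standard normal variable, then $\xi+W$ has the Hilbert norm $(f(0)^2+\int_0^1f'(t)^2\D t)^{1/2}$ and satisfies~\eqref{eq:A} with $\nu=1/2$. When $t_1=0$, the rule~\eqref{eq:EI} for $\xi+W$ is exactly the classical algorithm for~$W$.

\subsection{The algorithm}
The initial design consists of $n_0\geq1$ distinct deterministic points. For $n\geq n_0$, the point $t_{n+1}$ is any $\F_n$-measurable maximizer in~\eqref{eq:EI}, and $\ep_n$ denotes the maximal value.

For deterministic points, let $\sigma(t\mid u_1,\ldots,u_n)$ be the conditional standard deviation of $X_t$ given $X_{u_1},\ldots,X_{u_n}$. Given $\F_n$, the field $X$ is Gaussian, with the mean and covariance that it would have if the design were deterministic, see e.g.~\cite{BBG}. Denote this mean by $\mu_n(t)$ and put $\sigma_n(t)=\sigma(t\mid t_1,\ldots,t_n)$. By~\eqref{eq:A} we have $\sigma_n>0$ off the design, and there the function in~\eqref{eq:EI} equals
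\[\sigma_n(t)\Psi\Big(\frac{M_n-\mu_n(t)}{\sigma_n(t)}\Big),\qquad \Psi(z)=\e(\xi-z)^+,\]
with $\xi$ standard normal. Thus $\ep_n>0$ and no point is repeated. Clearly,
\begin{equation}\label{eq:E1}
\max_{t\in D}\mu_n(t)-M_n\leq\ep_n\leq\big(\mu_n(t_{n+1})-M_n\big)^++\sigma_n(t_{n+1}).
\end{equation}
The function $\Psi$ decreases, and $ce^{-z^2}\leq\Psi(z)\leq e^{-z^2/2}$ for $z\geq0$. Hence, for $s>0$ and $y\geq0$,
\begin{equation}\label{eq:E2}
\sigma_n(t)\geq s,\quad M_n-\mu_n(t)\leq y\qquad\Longrightarrow\qquad\ep_n\geq cs\exp(-y^2/s^2).
\end{equation}
The innovation $\zeta_{n+1}=(X_{t_{n+1}}-\mu_n(t_{n+1}))/\sigma_n(t_{n+1})$ is standard normal and independent of $\F_n$. The regression formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:E3}
|\mu_{n+1}(t)-\mu_n(t)|\leq|\zeta_{n+1}|\,\sigma_n(t),\qquad t\in D.
\end{equation}

\subsection{First implications of the smoothness assumption}
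Put
\[h_k=2^{-k},\qquad a_k=2^{-k\nu},\]
and let $\cD_k$, $k\geq0$, be the family of closed dyadic cubes of side $h_k$ in $D$. We call $k$ the level of $I\in\cD_k$ and write $a_I=a_k$. The dyadic cubes form a tree with root $D$.

We often use the Borell--TIS inequality: the supremum $S$ of a bounded separable centred Gaussian family with variances at most $s^2$ satisfies $\p(S>\e S+y)\leq e^{-y^2/(2s^2)}$ for $y\geq0$.

Let $r=\lceil\nu\rceil$. The \emph{nodes} of $I$ are the $(r+1)^d$ points of the regular grid in $I$ which includes the corners. Let $P_If$ be the polynomial of degree at most $r$ in each variable which interpolates $f$ at the nodes.

\begin{lemma}\label{lem:local}
Let $Y$ be a continuous centred Gaussian field satisfying the upper bound in~\eqref{eq:A}. For $I\in\cD_k$ and $y\geq0$,
\[\e\sup_I|Y-P_IY|\leq Ca_k,\qquad \p\big(\sup\{Y_t:t\in I,\ \Var Y_t\leq a_k^2\}>ya_k\big)\leq Ce^{-y^2/4}.\]
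Moreover, with $\eta=1\wedge(\nu/2)$, the variable $H=\sup_{s\neq t}|X_s-X_t|/|s-t|^{\eta/2}$ has finite moments of all orders.
\end{lemma}

Conditioning reduces variances. So the lemma applies to $Y=X-\mu_n$ given $\F_n$, with constants that do not depend on the data.

Fix a smooth function $\phi:\R^d\to[0,1]$, equal to $1$ on $[0,1]^d$ and supported in $(-1/2,3/2)^d$. Let $\phi_I$ be the translated and rescaled copy which corresponds to the cube~$I$. Part (i) of the next lemma is local nondeterminism, proved as in Pitt~\cite{Pitt}.

\begin{lemma}\label{lem:bump}
Let $F\subset D$ be finite and non-empty.
\begin{itemize}
\item[(i)] We have $\sigma(t\mid F)\geq c\operatorname{dist}(t,F)^\nu$.
\item[(ii)] Let $0<2h\leq\rho\leq1$, $v=(h,0,\ldots,0)$ and $t\pm v\in D$. If all points of $F\setminus\{t\}$ are at distance at least $\rho$ from $t$, then the conditional standard deviation of $X_{t+v}-X_{t-v}$ given $(X_u)_{u\in F}$ is at least $ch\rho^{\nu-1}$.
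\item[(iii)] There is $c_1>0$ such that, for every $K$, the field $X$ has the law of
\[X'+c_1\sum_{k\leq K}\sum_{I\in\cD_k}a_I\xi_I\phi_I.\]
Here $X'$ is a continuous field, and the $\xi_I$ are i.i.d.\ standard normal and independent of $X'$. Likewise, $X$ has the law of $(X''_t+c_1\,\xi\cdot t)_{t\in D}$, with $X''$ continuous and $\xi$ an independent standard normal vector.
\end{itemize}
\end{lemma}

The third lemma limits the number of informative evaluations in a given region. It is a local, multiscale relative of the information gain bounds in~\cite{SKKS}.

\begin{lemma}\label{lem:tree}
There is a constant $C_0$ with the following property. For $i=1,\ldots,n$ let $u_i\in I_i\in\cD_{k_i}$ and $0<s_i\leq\sigma(u_i\mid u_1,\ldots,u_{i-1})$. If $\cT$ consists of the cubes $I_i$ and all their ancestors, then
\[\sum_{i=1}^n\log(s_i/a_{k_i})\leq C_0(n+|\cT|).\]
\end{lemma}

\section{The field seen from its supremum}\label{sec:zoom}
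The results of this section do not involve the algorithm. We show that the field $X^{(k)}$ in~\eqref{eq:zoom} comes close to zero in only a few unit cubes, although its domain consists of $2^{kd}$ of them. We then bound its fluctuation next to the origin.

\subsection{Cubes close to the supremum}
For $x\geq1$ define
\[N_k(x)=\#\{I\in\cD_k:\max_IX\geq M-xa_k\},\qquad N_k=N_k(1).\]
The cubes counted by $N_k$ will be called \emph{high}. The parent of a high cube is high. More generally, passing to ancestors gives
\begin{equation}\label{eq:coarse}
N_k(2^{l\nu})\leq2^{ld}N_{k-l}\quad\text{for }k\geq l,\qquad \sum_{k<l}N_k(2^{l\nu})\leq\sum_{k<l}2^{kd}\leq2^{ld}.
\end{equation}
Since $N_0=1$, it follows that
\begin{equation}\label{eq:coarse2}
\max_{k\leq K}N_k(x)\leq Cx^{d/\nu}\max_{k\leq K}N_k,\qquad\sum_{k\leq K}N_k(x)\leq Cx^{d/\nu}\sum_{k\leq K}N_k.
\end{equation}

\begin{proposition}\label{prop:near}
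There is a constant $C_1$ such that for all $K\geq2$
\[\p\Big(\sum_{k\leq K}N_k>C_1K\Big)\leq e^{-K},\qquad \p\Big(\max_{k\leq K}N_k>e^{C_1\sqrt{\log K}}\Big)\leq C_1/K.\]
\end{proposition}

For Brownian motion, Bertoin's representation identifies the two sides of $-X^{(k)}$ with initial pieces of two Bessel processes, whatever the horizon. Here we obtain independence of the horizon by raising some high cubes until they become the highest ones. Shifting by a bump in order to move the supremum is familiar from persistence problems~\cite{Molchan}; we do it at many places and levels simultaneously.

\begin{proof}
Realize $X$ as in Lemma~\ref{lem:bump}(iii). For $y\geq1$, let $N_k^y$ be the number of high cubes $I\in\cD_k$ with $\xi_I\leq y$.

{\it Step 1.} We show that for every $J\subset\{0,\ldots,K\}$
\begin{equation}\label{eq:expmom}
\e\exp\Big(e^{-Cy}\sum_{k\in J}N_k^y\Big)\leq2^{|J|}.
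\end{equation}
Choose an integer $p$ with $4\sum_{j\geq1}2^{-jp\nu}\leq1$. Split the cubes with levels in $J$ into $p2^d$ classes, according to the level modulo $p$ and the parities of their integer coordinates. Fix a class $\cC$. Distinct cubes of one level in $\cC$ have bumps with disjoint supports.

Condition on $X'$. For $\cS\subset\cC$, let $E_\cS$ be the set of vectors $(\xi_I)$ for which every $I\in\cS$ is high and has $\xi_I\leq y$. Let $\theta_\cS$ be the shift which adds $4/c_1$ to $\xi_I$ for each $I\in\cS$, and thus adds $4\sum_{I\in\cS}a_I\phi_I$ to the field. Comparing normal densities, we find a constant $C'$ such that
\[\p(E_\cS\mid X')\leq e^{C'y|\cS|}\,\p(\theta_\cS E_\cS\mid X').\]

We claim that $\cS$ can be recovered from the numbers $j_k=|\cS\cap\cD_k|$ and any point of $\theta_\cS E_\cS$. Suppose that the cubes of $\cS$ with levels below $k$ have been found and their added bumps removed. Let $M$ be the supremum before the shift. In the resulting field, the maximum over a cube of $\cS\cap\cD_k$ is at least $M+3a_k$. The maximum over any other cube of $\cC\cap\cD_k$ is at most $M+4\sum_{j\geq1}a_{k+jp}\leq M+a_k$. So $\cS\cap\cD_k$ consists of the $j_k$ cubes of $\cC\cap\cD_k$ with the largest maxima, and the claim follows by induction on $k$.

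Thus the sets $\theta_\cS E_\cS$ with given $(j_k)$ are disjoint. Let $N$ be the number of high cubes in $\cC$ with $\xi_I\leq y$, and put $w=e^{-C'y}/2$. Then
\[\e(1+w)^N=\sum_{\cS\subset\cC}w^{|\cS|}\p(E_\cS)\leq\sum_{(j_k)_{k\in J}}2^{-\sum_k j_k}\leq2^{|J|}.\]
H\"older's inequality over the classes gives~\eqref{eq:expmom}.

{\it Step 2.} The high cubes of levels at most $K$ form a rooted subtree. There are at most $2^{2^dn}$ rooted subtrees with $n$ vertices. For each of them, the probability that at least half of its $\xi_I$ exceed $y$ is at most $2^n\p(\xi>y)^{n/2}$. Fix $y$ so large that the product of these two bounds is at most $e^{-n}$. By~\eqref{eq:expmom},
\[\p\Big(\sum_{k\leq K}N_k\geq n\Big)\leq\sum_{n'\geq n}e^{-n'}+\p\Big(\sum_{k\leq K}N^y_k\geq n/2\Big)\leq2e^{-n}+2^{K+1}e^{-cn}.\]
This proves the first bound, and also that $\e\sum_{k\leq K}N_k\leq CK$.

{\it Step 3.} Let $j\geq1$ be an integer. Subtracting $j$ from $\xi_I$ lowers $\max_IX$ by $c_1ja_I$ and does not increase $M$. Comparing densities again,
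\[\p\big(I\text{ is high},\ j<\xi_I\leq j+1\big)\leq e^{-j^2/2}\,\p\big(\max_IX\geq M-(1+c_1j)a_I\big).\]
By~\eqref{eq:coarse2} and Step 2, the sum over all cubes of levels at most $K$ is bounded by $CKj^{d/\nu}e^{-j^2/2}$. Now take $y=\lceil3\sqrt{\log K}\rceil$ and sum over $j\geq y$. Outside an event of probability at most $C/K$ we have $N_k=N_k^y$ for all $k\leq K$. Finally, \eqref{eq:expmom} with $J=\{k\}$ gives $\p(N_k^y>2e^{Cy}\log K)\leq2K^{-2}$, and the second bound follows.
\end{proof}

For $\nu>2$ the field leaves its supremum faster than the scaling~\eqref{eq:zoom} suggests. This is a consequence of the following known property of generic linear perturbations, which holds for every~$\nu$.

\begin{lemma}\label{lem:quad}
Almost surely $\tau$ is unique, and there is a random $b>0$ such that $M-X_t\geq b|t-\tau|^2$ for all $t\in D$.
\end{lemma}

\subsection{Looking at both sides}
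When $\nu>1$, an increment over a distance $h$ is typically of order $h$, which is much larger than $h^\nu$. As in~\cite{BI}, a useful bound appears when the two sides of the supremum are combined:
\begin{equation}\label{eq:twosided}
M-X_{\tau+v}\leq|X_{\tau+v}+X_{\tau-v}-2X_\tau|,\qquad\tau\pm v\in D.
\end{equation}
The right hand side can be controlled, on average over the levels, without knowing where $\tau$ is. Put $\nu'=\nu$ if $\nu<2$ and $\nu'=3/2$ otherwise, and define
\[V_k(t)=2^{k\nu'}\sup\big\{|X_{t+v}+X_{t-v}-2X_t|:|v|\leq h_k,\ t\pm v\in D\big\}.\]

\begin{lemma}\label{lem:two}
The variable $\displaystyle\Xi=\sup_{K\geq1}\,\sup_{t\in D}\frac1K\sum_{k=1}^KV_k(t)$ has finite mean.
\end{lemma}

\section{Probability of an unobserved exceedance}\label{sec:exceed}
The number $\ep_n$ controls the conditional law of each single value $X_t$. The next result turns this into control of the supremum. The bound does not depend on the number of evaluations or on their geometry. Put $\beta=4^{-\nu}/8$.

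\begin{proposition}\label{prop:exceed}
For all $n\geq n_0$, $K\geq1$, $Z\geq1$ and $x\geq2$, almost surely
\[\p\big(\Delta_n>x(\ep_n\vee a_K)\mid\F_n\big)\leq CZx^{-\beta}+4\,\p\Big(\max_{k\leq K}N_k>Z\Bigm|\F_n\Big).\]
\end{proposition}

The proof is a union bound over the cubes in which an exceedance is plausible. Their number is bounded in terms of a quantile of $M$, and the resulting inequality then bounds that quantile.

\begin{proof}
Write $\q=\p(\cdot\mid\F_n)$ and $G=\{\max_{k\leq K}N_k\leq Z\}$. We may assume that $\q(G^c)\leq1/4$. Put $\ep=\ep_n\vee a_K$ and $m=M_n+\ep$, so that $\mu_n\leq m$ by~\eqref{eq:E1}. Let $q$ be the smallest non-negative number with $\q(M>m+q)\leq1/4$.

Partition $D$ into the sets
\[A_k=\{t:a_{k+1}<\sigma_n(t)\leq a_k\},\quad 0\leq k<K,\qquad A_K=\{t:\sigma_n(t)\leq a_K\}.\]
For $I\in\cD_k$, $k\leq K$, let $z_I=\inf_{t\in I\cap A_k}(m-\mu_n(t))/a_k\in[0,\infty]$. If $k<K$, then~\eqref{eq:E2} with $s=a_{k+1}$ gives $\ep\geq ca_{k+1}\exp(-4^\nu z_I^2)$. Hence
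\begin{equation}\label{eq:z1}
e^{-z_I^2/8}\leq C(\ep/a_k)^\beta.
\end{equation}
This also holds for $k=K$, because $\ep\geq a_K$.

If $z_I<z$, then some $t\in I$ has $\sigma_n(t)\leq a_k$ and $\mu_n(t)>m-za_k$. The three events $G$, $\{M\leq m+q\}$ and $\{X_t\geq\mu_n(t)-a_k\}$ occur together with $\q$-probability at least $1-\frac14-\frac14-\frac16=\frac13$. On their intersection, $I$ is counted by $N_k(1+z+q/a_k)$. Summing over $I$ and using~\eqref{eq:coarse2}, we get
\[\#\{I\in\cD_k:z_I<z\}\leq3\,\e_\q\big(N_k(1+z+q/a_k);G\big)\leq CZ(1+z+q/a_k)^{d/\nu}.\]
Consequently,
\begin{equation}\label{eq:z2}
\sum_{I\in\cD_k}e^{-z_I^2/8}\leq CZ(1+q/a_k)^{d/\nu}.
\end{equation}

Let $y>0$. If $X$ exceeds $m+y$ on $I\cap A_k$, then $X-\mu_n$ exceeds $z_Ia_k+y$ there. By Lemma~\ref{lem:local}, this has $\q$-probability at most $C\exp(-z_I^2/4-y^2/(4a_k^2))$. For $y\geq q/2$, the bounds~\eqref{eq:z1} and~\eqref{eq:z2} now yield
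\[\q(M>m+y)\leq CZ\Big(\frac\ep y\Big)^\beta\sum_{k\leq K}\Big(\frac y{a_k}\Big)^\beta\Big(1+\frac{2y}{a_k}\Big)^{d/\nu}e^{-y^2/(4a_k^2)}\leq C'Z\Big(\frac\ep y\Big)^\beta.\]
The sum is bounded uniformly in $y$ and $K$, since $y/a_k$ is a geometric sequence.

If $0<y<q/2$, apply this inequality at $q/2$. By the minimality of $q$,
\[1/4<\q(M>m+q/2)\leq C'Z(2\ep/q)^\beta\leq C'Z(\ep/y)^\beta.\]
So $\q(M>m+y)\leq4C'Z(\ep/y)^\beta$ for every $y>0$, and we take $y=(x-1)\ep$.
\end{proof}

By summing over the possible values, the proposition extends to bounded stopping times.

\section{Upper bounds on the error}\label{sec:upper}
Recall the exponent $\gamma$ from~\eqref{eq:gamma}. We set $\log(1/0)=\infty$.

\begin{theorem}\label{thm:upper}
Assume~\eqref{eq:A} with any $\nu>0$ and $d\geq1$. Then the expected improvement algorithm satisfies
\[\liminf_{n\to\infty}n^{-\gamma}\log(1/\Delta_n)>0\qquad\text{a.s.}\]
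\end{theorem}

An almost sure rate says nothing about the mean error, which may be governed by rare paths. The mean error also decays faster than any power.

\begin{theorem}\label{thm:mean}
Assume~\eqref{eq:A}. There is $\kappa=\kappa(\nu,d)>0$ such that $\e\Delta_n^p=\mathrm O(\exp(-n^\kappa))$ for every $p>0$.
\end{theorem}

\subsection{Preparatory results}
Let $x,K\geq2$. For a given path of $X$, call a sequence $u_1,\ldots,u_n\in D$ \emph{$(x,K)$-admissible} if there are numbers $s_i$ such that
\[a_K\leq s_i\leq\sigma(u_i\mid u_1,\ldots,u_{i-1}),\qquad M-X_{u_i}\leq xs_i,\qquad i=1,\ldots,n.\]
Every subsequence is then admissible with the same numbers $s_i$. Let $L(x,K)$ be the maximal length of an admissible sequence.

\begin{lemma}\label{lem:adm}
We have $L(x,K)\leq Cx^{d/\nu}\sum_{k\leq K}N_k$. If $\nu>2$, then also
\[L(x,K)\leq C_b\,(x^{d/\nu}+\log K),\]
where $C_b$ depends on the path only through the number $b$ of Lemma~\ref{lem:quad}.
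\end{lemma}
\begin{proof}
Take an admissible sequence. Let $k_i$ be the smallest level with $s_i\geq e^{C_0+1}a_{k_i}$, and choose $I_i\in\cD_{k_i}$ containing $u_i$. Lemma~\ref{lem:tree} gives $n\leq C_0|\cT|$.

Let $l$ be the smallest integer with $2^{l\nu}\geq2^\nu e^{C_0+1}x$. Since $s_i\leq1$, we have $k_i\geq1$, and minimality gives $xs_i\leq2^{l\nu}a_{k_i}$. In particular $k_i\leq K+l$. A cube of level $k$ in $\cT$ contains some $u_i$ with $k_i\geq k$, so it is counted by $N_k(2^{l\nu})$. Thus
\begin{equation}\label{eq:L}
L(x,K)\leq C_0\sum_{k\leq K+l}N_k(2^{l\nu}),
\end{equation}
and the first claim follows from~\eqref{eq:coarse}.

Now let $\nu>2$ and allow constants to depend on $b$. Fix $p\geq2\nu/(\nu-2)$ so large that $(\nu-2)p\log2\geq8C_0$. By Lemma~\ref{lem:quad},
\[N_k(2^{l\nu})\leq\min\big\{2^{kd},\ C+C(x2^{-k(\nu-2)})^{d/2}\big\}.\]
The points with $s_i>x^{-p}$ form an $(x,K')$-admissible sequence with $K'\leq C\log x$. Apply~\eqref{eq:L}, using the first bound in the minimum when $2^{k\nu}\leq x$ and the second otherwise. This shows that there are at most $C(x^{d/\nu}+\log x)\leq Cx^{d/\nu}$ such points.

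The remaining values $s_i$ lie in at most $C\log K$ intervals of the form $(\delta^2,\delta]$ with $\delta\leq x^{-p}$. Consider the $n'$ points belonging to one interval, and now choose $k_i$ so that $h_{k_i}\leq\sqrt{xs_i}<2h_{k_i}$. Then $|u_i-\tau|\leq2h_{k_i}/\sqrt b$. The corresponding tree therefore has a bounded number of cubes at each level, and $|\cT|\leq C\log(1/\delta)$. On the other hand,
\[\log\frac{s_i}{a_{k_i}}\geq\frac{\nu-2}2\log\frac1\delta-\frac\nu2\log x\geq\frac{\nu-2}4\log\frac1\delta\geq2C_0.\]
Lemma~\ref{lem:tree} gives $n'\frac{\nu-2}8\log(1/\delta)\leq C_0|\cT|$. So $n'\leq C$, which completes the proof.
\end{proof}

We now extract an admissible sequence from the design. A single step need not provide an admissible point, because the algorithm may go where the conditional mean is high and the variance is tiny. It turns out that two consecutive steps do. Put
\[T_K=\inf\{j\geq n_0:\ep_j<a_K\}.\]
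Given $x$ and $K$, call a step $j\geq n_0$ \emph{regular} if $\Delta_j\leq x(\ep_j\vee a_K)$ and $|\zeta_{j+1}|\leq x$. Proposition~\ref{prop:exceed} and the normal tail bound give
\begin{equation}\label{eq:irregular}
\p(j\text{ is irregular}\mid\F_j)\leq CZx^{-\beta}+4\,\p\Big(\max_{k\leq K}N_k>Z\Bigm|\F_j\Big).
\end{equation}

\begin{lemma}\label{lem:pairs}
There is a constant $C_2$ with the following property. Let $2\vee K^{1/4}\leq x\leq1/(3a_K)$ and $j_0\geq n_0$. If $T_K\geq j_0+4n$ and at most $n$ of the steps $j_0,\ldots,j_0+4n-1$ are irregular, then $n\leq L(C_2x^2,2K)$.
\end{lemma}
\begin{proof}
Split these steps into $2n$ consecutive pairs. At least $n$ pairs consist of two regular steps. Let $(j,j+1)$ be one of them, and put $S=\sigma_j(t_{j+1})\vee\sigma_j(t_{j+2})$. We first show that
\begin{equation}\label{eq:pair}
\ep_j\wedge\ep_{j+1}\leq3xS.
\end{equation}
If $\mu_j(t_{j+1})\leq M_j$, then $\ep_j\leq S$ by~\eqref{eq:E1}. Otherwise~\eqref{eq:E1} gives
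\[\mu_j(t_{j+2})\leq M_j+\ep_j\leq\mu_j(t_{j+1})+S\leq M_{j+1}+(1+x)S.\]
By~\eqref{eq:E3} we then have $\mu_{j+1}(t_{j+2})\leq M_{j+1}+(1+2x)S$. Since $\sigma_{j+1}\leq\sigma_j$, another use of~\eqref{eq:E1} yields $\ep_{j+1}\leq(2+2x)S$, and~\eqref{eq:pair} follows.

Both steps are regular and precede $T_K$. Hence
\[\Delta_{j+2}\leq\Delta_{j+1}\leq x(\ep_j\wedge\ep_{j+1})\leq3x^2S,\qquad S\geq a_K/(3x)\geq a_{2K}.\]
For $i\in\{j,j+1\}$ put $z=(M_i-\mu_i(t_{i+1}))/\sigma_i(t_{i+1})$. From $a_K\leq\ep_i\leq\Psi(z)$ we get $z\leq C\sqrt K\leq Cx^2$. Therefore
\[M-X_{t_{i+1}}=\Delta_{i+1}+(z-\zeta_{i+1})^+\sigma_i(t_{i+1})\leq C_2x^2S.\]
Select $u\in\{t_{j+1},t_{j+2}\}$ with $\sigma_j(u)=S$. The points selected from earlier pairs are among $t_1,\ldots,t_j$. So the selected points, with the numbers $S$, form a $(C_2x^2,2K)$-admissible sequence.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
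By Proposition~\ref{prop:near} and the Borel--Cantelli lemma, $\sum_{k\leq K}N_k=\mathrm O(K)$ a.s. Lemma~\ref{lem:adm} then shows, in both cases of~\eqref{eq:gamma}, that there is an a.s.\ finite $A_0$ with
\begin{equation}\label{eq:A0}
L(C_2\sqrt K,2K)\leq A_0K^{1/\gamma}\qquad\text{for all large }K.
\end{equation}

Take $x=K^{1/4}$ and $Z=e^{C_1\sqrt{\log K}}$ with $K$ large. By~\eqref{eq:irregular} and Proposition~\ref{prop:near}, any given step is irregular with probability at most $CK^{-c}$. The same is true of a step given by a bounded stopping time.

Fix an integer $A\geq1$ and put $n=\lceil AK^{1/\gamma}\rceil$. By Markov's inequality, the following holds with probability at least $1-5CK^{-c}$: at most $n$ of the steps $n_0,\ldots,n_0+4n-1$ are irregular, and the step $T_K\wedge(n_0+4n)$ is regular. The exceptional probabilities are summable along $K=2^i$. So almost surely this holds for every $A$ and all sufficiently large $K=2^i$.

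Choose $A>A_0$. Lemma~\ref{lem:pairs} and~\eqref{eq:A0} force
\begin{equation}\label{eq:T}
T_K<n_0+4\lceil AK^{1/\gamma}\rceil
\end{equation}
for all large $K=2^i$. The step $T_K$ is then regular, so $\Delta_{n_0+4n}\leq\Delta_{T_K}\leq K^{1/4}2^{-K\nu}$. The theorem follows because the error is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Take $x=K^{2/\beta}$ and $Z=2C_1K$ with $K$ large. The event $G=\{\sum_{k\leq2K}N_k\leq Z\}$ satisfies $\p(G^c)\leq e^{-2K}$. By Lemma~\ref{lem:adm}, on $G$ we have
\[L(C_2x^2,2K)<n:=\lceil K^{2+4d/(\beta\nu)}\rceil.\]
Put $j_i=n_0+4ni$. By Lemma~\ref{lem:pairs}, on $G\cap\{T_K\geq j_{i+1}\}$ more than $n$ of the steps $j_i,\ldots,j_{i+1}-1$ are irregular. Hence~\eqref{eq:irregular} and Markov's inequality give
\[\p(T_K\geq j_{i+1}\mid\F_{j_i})\leq C/K+17\,\p(G^c\mid\F_{j_i}).\]
Integrating over $\{T_K\geq j_i\}\in\F_{j_i}$, we obtain $\p(T_K\geq j_{i+1})\leq\frac12\p(T_K\geq j_i)+17e^{-2K}$. Therefore $\p(T_K\geq j_K)\leq C2^{-K}$.

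Next apply Proposition~\ref{prop:exceed} at the time $T_K\wedge j_K$, with $a_K^{-1/2}$ in place of $x$. This gives
\[\p\big(\Delta_{j_K}>a_K^{1/2}\big)\leq C2^{-K}+CKa_K^{\beta/2}+4e^{-2K}\leq Ce^{-cK}.\]
Since $\Delta_{j_K}\leq H$, the Cauchy--Schwarz inequality yields $\e\Delta_{j_K}^p\leq Ce^{-cK}$, with constants depending on $p$. As $j_K\leq CK^{3+4d/(\beta\nu)}$, the claim holds for any positive $\kappa<(3+4d/(\beta\nu))^{-1}$.
\end{proof}

\section{The matching lower bound}\label{sec:lower}
\begin{theorem}\label{thm:lower}
Assume~\eqref{eq:A} with $\nu\neq2$. Almost surely on the event $\{\tau\in(0,1)^d\}$,
\[\limsup_{n\to\infty}n^{-\gamma}\log(1/\ep_n)<\infty,\qquad\limsup_{n\to\infty}n^{-\gamma}\log(1/\Delta_n)<\infty.\]
\end{theorem}

This event has probability one for Brownian motion. In general it has positive probability, as is seen by making the coefficient of an interior bump in Lemma~\ref{lem:bump}(iii) large.

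In practice the algorithm is often stopped when $\ep_n$ falls below a tolerance~\cite{JSW}. Theorem~\ref{thm:lower} and~\eqref{eq:T} determine the cost of this rule.

\begin{corollary}
Assume~\eqref{eq:A} with $\nu\neq2$. Almost surely on $\{\tau\in(0,1)^d\}$, the first $n$ with $\ep_n<\delta$ is of exact order $(\log(1/\delta))^{1/\gamma}$ as $\delta\downarrow0$.
\end{corollary}

\subsection{Proof}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\tau_n$ be the first of the points $t_1,\ldots,t_n$ at which the record $M_n$ is attained. By Theorem~\ref{thm:upper} and Lemma~\ref{lem:quad}, $\tau_n\to\tau$. So on our event $\tau_n$ is eventually bounded away from the boundary. By Doob's inequality,
\[\Theta=\sup_n\e(H+\Xi\mid\F_n)<\infty\qquad\text{a.s.}\]
In Steps 1 and 2 the constants may be random.

{\it Step 1.} We show that $\ep_n\geq\exp(-Cn^\gamma)$ for all $n\geq n_0$. Since $\ep_n>0$, it suffices to consider large $n$.

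Let $\nu>2$. Some $t\in D$ is at distance at least $cn^{-1/d}$ from the design, and then $\sigma_n(t)\geq cn^{-\nu/d}$ by Lemma~\ref{lem:bump}(i). Also $M_n-\mu_n(t)=\e(X_{\tau_n}-X_t\mid\F_n)\leq\Theta$. The claim follows from~\eqref{eq:E2}.

Let $\nu<2$, and suppose that $\ep_n\leq a_{3K}$ with $n$ and $K$ large. By the definition of $\Xi$, at least $K/2$ levels $k\in\{K+1,\ldots,2K\}$ satisfy $\e(V_k(\tau_n)\mid\F_n)\leq4\Theta$. We argue as in~\eqref{eq:twosided} for the conditional mean, using $\mu_n(\tau_n)=M_n$ and $\mu_n\leq M_n+\ep_n$. For such a level and $|v|\leq h_k$,
\[M_n-\mu_n(\tau_n+v)\leq|\mu_n(\tau_n+v)+\mu_n(\tau_n-v)-2\mu_n(\tau_n)|+\ep_n\leq(4\Theta+1)a_k.\]

The cubes $\tau_n+(h_k/2,h_k)^d$ are disjoint. So for one of these levels the cube contains at most $2n/K$ design points. Divide it into more than $2n/K$, but at most $C(1+n/K)$, congruent open subcubes, and let $t$ be the centre of an empty one. Lemma~\ref{lem:bump}(i) gives $\sigma_n(t)\geq ca_k(1+n/K)^{-\nu/d}$. By~\eqref{eq:E2},
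\[a_{3K}\geq\ep_n\geq a_{2K}\exp\big(-C(1+n/K)^{2\nu/d}\big).\]
Thus $K\leq C(1+n/K)^{2\nu/d}$. For large $K$ this implies $K\leq Cn^\gamma$, as required.

{\it Step 2.} For $j\geq n_0$ and $i\leq j$ we have
\[\ep_j\leq\e\big(|X_{t_{j+1}}-X_{t_i}|\bigm|\F_j\big)\leq\Theta|t_{j+1}-t_i|^{\eta/2}.\]
By Step 1, the points $t_1,\ldots,t_n$ are therefore at mutual distances at least $\exp(-Cn^\gamma)$.

For an integer $A\geq1$ put $K=\lceil An^\gamma\rceil$. Let $B_n\in\F_n$ be the event that the closed ball of radius $h_K$ around $\tau_n$ lies in $D$ and contains no other point among $t_1,\ldots,t_n$. On our event there is an $A$ such that $\Xi\leq A$ and $B_n$ occurs for all large $n$. By the Borel--Cantelli lemma, it remains to find $p>0$ such that for each fixed $A$
\begin{equation}\label{eq:BC}
\sum_n\p\big(B_n,\ \Xi\leq A,\ \Delta_n\leq2^{-pK}\big)<\infty.
\end{equation}
From now on we condition on $\F_n$, assume that $B_n$ occurs, and write $v_k=(h_k,0,\ldots,0)$.

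{\it Step 3.} Let $\nu<2$ and $p=2\nu$. Consider
\[U_k=(X_{\tau_n+v_k}+X_{\tau_n-v_k}-2X_{\tau_n})/a_k,\qquad k=K+1,\ldots,2K.\]
On the event in~\eqref{eq:BC}, all $U_k$ are at most $2$, and at least half of them are at least $-4A$.

The point $\tau_n+v_k$ is at distance at least $h_k$ from the design and from all other points appearing in $U_{K+1},\ldots,U_k$. By Lemma~\ref{lem:bump}(i), the conditional law of $U_k$ given its predecessors is normal with standard deviation at least some $c_2>0$. Put $\lambda=\p(\xi>2+(4A+2)/c_2)$. Every normal variable $U$ with standard deviation at least $c_2$ satisfies
\[\e\big(\exp(\lambda\ind{U\geq-4A});\ U\leq2\big)\leq e^{\lambda/4}.\]
Indeed, if $\p(U\geq-4A)\leq1/8$, then the left hand side is at most $1+(e^\lambda-1)/8\leq e^{\lambda/4}$. Otherwise $\p(U>2)\geq\lambda$, and it is at most $(1-\lambda)e^\lambda\leq1$.

Successive conditioning and Markov's inequality now bound the probability in~\eqref{eq:BC} by $e^{\lambda K/4-\lambda K/2}$. This is summable in $n$.

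{\it Step 4.} Let $\nu>2$, $p=3\lceil\nu\rceil$ and $k=2\lceil\nu\rceil K$, so that $2^{-pK}=h_k^{3/2}$. On the event in~\eqref{eq:BC}, both numbers $X_{\tau_n\pm v_k}-X_{\tau_n}$ are at most $h_k^{3/2}$, and their sum is at least $-Akh_k^{3/2}$. Hence
\[|X_{\tau_n+v_k}-X_{\tau_n-v_k}|\leq(Ak+2)h_k^{3/2}.\]
By Lemma~\ref{lem:bump}(ii), this difference is conditionally normal with standard deviation at least $ch_kh_K^{\nu-1}$. So the probability in~\eqref{eq:BC} is at most $CAk\,h_k^{1/2}h_K^{1-\nu}\leq CAK2^{-K}$, which is again summable.
\end{proof}

\subsection{Further comments}
The algorithm is a measurable function of the path. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore remain true when the objective has any law that is absolutely continuous with respect to the prior. For example, one may add a smooth trend of which the algorithm is unaware.

Three questions are not settled here. At $\nu=2$ the argument given for $\nu>2$ in the last proof still applies, but together with Theorem~\ref{thm:upper} it only places $\log(1/\Delta_n)$ between the orders $n^{4/(4+d)}$ and $n^{4/d}$. When $\tau$ lies on the boundary we prove only the upper bound on the error. Finally, we do not claim that the exponent $\kappa$ in Theorem~\ref{thm:mean} is sharp.

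\appendix
\section{Remaining proofs}\label{app}
We use two more classical facts. First, by Dudley's entropy bound, if a separable centred Gaussian process on a subset of a fixed bounded set in $\R^m$ vanishes at one point and has increments with standard deviation at most $s|u-v|^\eta$, then the expected supremum of its modulus is at most $Cs$. Second, \v Sid\'ak's inequality~\cite{Sidak} states that $\p(\bigcap_i\{|Y_i|\leq y_i\})\geq\prod_i\p(|Y_i|\leq y_i)$ for every centred Gaussian vector $(Y_i)$.

\subsection{Proofs for Section~\ref{sec:prelim}}
\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put $w=h_k|\omega|$ and $g_\omega=f_\omega-P_If_\omega$. We claim that
\[|g_\omega(s)-g_\omega(t)|\leq C(w^{r+1}\wedge w^\eta)\,(|s-t|/h_k)^\eta,\qquad s,t\in I.\]
Rescale $I$ to the unit cube. For $w\leq1$, subtract from $f_\omega$ its Taylor polynomial of total degree $r$, which $P_I$ reproduces; the remainder has $C^1$ norm at most $Cw^{r+1}$. For $w>1$, the function $f_\omega$ is $\eta$-H\"older with constant $Cw^\eta$, and $P_If_\omega$ has bounded gradient. This proves the claim.

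Since $\eta<\nu<r+1$, we have $\int(w^{r+1}\wedge w^\eta)^2|\omega|^{-2\nu-d}\D\omega=Ca_k^2$. By~\eqref{eq:A}, the increments of $Y-P_IY$ have standard deviation at most $Ca_k(|s-t|/h_k)^\eta$. This field vanishes at the nodes, so Dudley's bound gives the first inequality.

Let $E=\{t\in I:\Var Y_t\leq a_k^2\}$. By the above, $(P_IY)(t)$ has standard deviation at most $Ca_k$ for $t\in E$. These variables lie in a Gaussian space of dimension at most $(r+1)^d$, so $\e\sup_E|P_IY|\leq Ca_k$. Thus $\e\sup_E|Y|\leq Ca_k$, and the Borell--TIS inequality gives the second bound.

Finally, $\Var(X_s-X_t)\leq C|s-t|^{2\eta}$ by~\eqref{eq:A}. The statement about $H$ follows from Kolmogorov's criterion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bump}]
Write $\|\psi\|_q^2=\int|\widehat\psi(\omega)|^2(1+|\omega|^2)^q\D\omega$ and $\alpha=\nu+d/2$. For smooth compactly supported $\psi$, Fourier inversion, the Cauchy--Schwarz inequality and~\eqref{eq:A} give
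\begin{equation}\label{eq:dual}
\ell(\psi)^2\leq C\|\psi\|_\alpha^2\Var\ell(X).
\end{equation}
The conditional variance of $\ell(X)$ given $(X_u)_{u\in F}$ is the variance of $(\ell-\ell')(X)$ for some $\ell'$ supported on $F$. So it is at least $c\,\ell(\psi)^2/\|\psi\|^2_\alpha$ whenever $\psi$ vanishes on $F$.

Take $\psi=\psi_0((\cdot-t)/\rho)$ with $\rho\leq1$ and $\psi_0$ a fixed smooth function supported in $(-1,1)^d$. Then $\|\psi\|_\alpha\leq C\rho^{-\nu}$. For (i) choose $\psi_0(0)=1$ and $\rho=\operatorname{dist}(t,F)$. For (ii) choose $\psi_0$ equal to the first coordinate on $[-1/2,1/2]^d$.

For (iii), let $g_k=\sum_{I\in\cD_k}\lambda_Ia_I\phi_I$ and $b_k^2=\sum_{I\in\cD_k}\lambda_I^2$. The supports at one level have bounded overlap, so $\|g_k\|_q\leq Ch_k^{\alpha-q}b_k$ for each integer $q\geq0$. H\"older's inequality extends this to each real $q\geq0$. For $k\leq l$ it follows that
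\[|\langle g_k,g_l\rangle_\alpha|\leq\|g_k\|_{2\alpha}\|g_l\|_0\leq C2^{-\alpha(l-k)}b_kb_l.\]
Hence $\|\sum_{k\leq K}g_k\|_\alpha^2\leq C\sum_I\lambda_I^2$, uniformly in $K$. By~\eqref{eq:dual} and duality, $\sum_I\ell(a_I\phi_I)^2\leq C\Var\ell(X)$.

So for small $c_1$, the covariance of $X$ minus that of $c_1\sum_I a_I\xi_I\phi_I$ is again a covariance. The corresponding field $X'$ has a continuous version, because its increments have smaller variances than those of $X$. The last assertion follows in the same way from~\eqref{eq:dual}, applied to compactly supported extensions of the coordinate functions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We use the link between covering numbers and small ball probabilities, cf.~\cite{KL}. Write $I'$ for the parent of $I$, with $P_{I'}X=0$ if $I$ is the root. Let $E$ be the event that
\[|X-P_{I'}X|\leq Ca_I\ \text{ at all nodes of all }I\in\cT,\qquad|X_{u_i}-(P_{I_i}X)(u_i)|\leq Ca_{k_i}\ \text{ for all }i.\]
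By Lemma~\ref{lem:local}, each of these inequalities has probability at least $1/2$ when $C$ is large. \v Sid\'ak's inequality gives $\p(E)\geq2^{-n-(r+1)^d|\cT|}$.

Let $\widetilde P_I$ be the polynomial interpolating the values of $X$ at the nodes of $I$, rounded down to multiples of $a_I$. Then $\sup_I|\widetilde P_I-P_IX|\leq Ca_I$. On $E$, the values of $\widetilde P_I$ at the nodes of $I$ are within $Ca_I$ of those of $\widetilde P_{I'}$. Proceeding from the root, we see that the family $(\widetilde P_I)_{I\in\cT}$ takes at most $C^{|\cT|}$ values on $E$.

Moreover, $|X_{u_i}-\widetilde P_{I_i}(u_i)|\leq Ca_{k_i}$ on $E$. So on $E$ the vector $(X_{u_i})_{i\leq n}$ lies in a union of at most $C^{|\cT|}$ deterministic boxes, each of volume $\prod_i(2Ca_{k_i})$. The density of this vector is bounded by $\prod_is_i^{-1}$. Therefore
\[2^{-n-(r+1)^d|\cT|}\leq C^{|\cT|}\prod_{i=1}^n\frac{2Ca_{k_i}}{s_i},\]
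and it remains to take logarithms.
\end{proof}

\subsection{Proofs for Section~\ref{sec:zoom}}
\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Write $X_t=X''_t+c_1\xi\cdot t$ as in Lemma~\ref{lem:bump}(iii), and condition on $X''$. The function $\chi(v)=\max_{t\in D}(X_t''+v\cdot t)$ is convex and Lipschitz. By Alexandrov's theorem it has a second order Taylor expansion at Lebesgue almost every point, and hence a.s.\ at $v=c_1\xi$.

Every maximizer $\tau$ of $X$ is a subgradient of $\chi$ at $v$, so $\tau=\nabla\chi(v)$ is unique. The expansion and the Lipschitz property give $B\in(0,\infty)$ such that
\[X_t+w\cdot t\leq\chi(v+w)\leq M+w\cdot\tau+B\,w\cdot w,\qquad t\in D,\ w\in\R^d.\]
Choosing $w=(t-\tau)/(2B)$ proves the claim with $b=1/(4B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
The upper bound in~\eqref{eq:A} remains true with $\nu'$ in place of $\nu$, and nothing else is used. So we may assume that $\nu=\nu'<2$.

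For $I\in\cD_k$ put $V_I=\sup_{t\in I}V_k(t)$ and $w=h_k|\omega|$. The second difference of $f_\omega$ equals $2e^{\mathrm i\omega\cdot t}(\cos(\omega\cdot v)-1)$. For $t\in I$ and $|v|\leq h_k$ it is bounded by $C(w^2\wedge1)$. As a function of $(t,v)/h_k$ it is $\eta$-H\"older with constant $C(w^2\wedge w^\eta)$, and it vanishes at $v=0$. As in the proof of Lemma~\ref{lem:local}, we obtain $\e V_I\leq C$.

Fix a chain $I_1\supset\cdots\supset I_K$ with $I_k\in\cD_k$. The sum $\sum_kV_{I_k}$ is a supremum of centred Gaussian variables. Since $0<\nu<2$,
\[\sum_{k=1}^K2^{k\nu}\big(4^{-k}|\omega|^2\wedge1\big)\leq C(|\omega|\wedge2^K)^\nu,\]
so their variances are at most
\[C\int(|\omega|\wedge2^K)^{2\nu}(1+|\omega|^2)^{-\nu-d/2}\D\omega\leq CK.\]
There are $2^{dK}$ chains. The Borell--TIS inequality gives $\p(\Xi>C+y)\leq\sum_{K\geq1}2^{dK}e^{-cy^2K}$, which is at most $Ce^{-cy^2}$ for large $y$.
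\end{proof}

\begin{thebibliography}{99}
\bibitem{AGP} S.~Asmussen, P.~Glynn and J.~Pitman. Discretization error in simulation of one-dimensional reflecting Brownian motion. \emph{Ann. Appl. Probab.} 5, 1995.
\bibitem{BBG} J.~Bect, F.~Bachoc and D.~Ginsbourger. A supermartingale approach to Gaussian process based sequential design of experiments. \emph{Bernoulli} 25, 2019.
\bibitem{Bertoin} J.~Bertoin. Splitting at the infimum and excursions in half-lines for random walks and L\'evy processes. \emph{Stochastic Process. Appl.} 47, 1993.
\bibitem{BI} K.~Bisewski and J.~Ivanovs. Zooming-in on a L\'evy process: failure to observe threshold exceedance over a dense grid. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{Bull} A.~D.~Bull. Convergence rates of efficient global optimization algorithms. \emph{J. Mach. Learn. Res.} 12, 2011.
\bibitem{Calvin} J.~M.~Calvin. A lower bound on complexity of optimization on the Wiener space. \emph{Theoret. Comput. Sci.} 383, 2007.
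\bibitem{CHH} J.~M.~Calvin, M.~Hefter and A.~Herzwurm. Adaptive approximation of the minimum of Brownian motion. \emph{J. Complexity} 39, 2017.
\bibitem{dFSZ} N.~de Freitas, A.~Smola and M.~Zoghi. Exponential regret bounds for Gaussian process bandits with deterministic observations. \emph{ICML}, 2012.
\bibitem{GVM} J.-B.~Grill, M.~Valko and R.~Munos. Optimistic optimization of a Brownian. \emph{NeurIPS}, 2018.
\bibitem{Ivanovs} J.~Ivanovs. Zooming in on a L\'evy process at its supremum. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{JSW} D.~R.~Jones, M.~Schonlau and W.~J.~Welch. Efficient global optimization of expensive black-box functions. \emph{J. Global Optim.} 13, 1998.
\bibitem{KL} J.~Kuelbs and W.~V.~Li. Metric entropy and the small ball problem for Gaussian measures. \emph{J. Funct. Anal.} 116, 1993.
\bibitem{Kushner} H.~J.~Kushner. A new method of locating the maximum point of an arbitrary multipeak curve in the presence of noise. \emph{J. Basic Eng.} 86, 1964.
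\bibitem{Locatelli} M.~Locatelli. Bayesian algorithms for one-dimensional global optimization. \emph{J. Global Optim.} 10, 1997.
\bibitem{MTZ} J.~Mockus, V.~Tiesis and A.~\v Zilinskas. The application of Bayesian methods for seeking the extremum. In \emph{Towards Global Optimisation 2}, North-Holland, 1978.
\bibitem{Molchan} G.~M.~Molchan. Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math. Phys.} 205, 1999.
\bibitem{Munos} R.~Munos. Optimistic optimization of a deterministic function without the knowledge of its smoothness. \emph{NeurIPS}, 2011.
\bibitem{Pitt} L.~D.~Pitt. Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.} 27, 1978.
\bibitem{PW} Posterior-width UCB: nearly tight Bayesian cumulative regret bound via sharp exploration coefficients. arXiv:2612.11358, 2026.
\bibitem{Sidak} Z.~\v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 1967.
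\bibitem{SKKS} N.~Srinivas, A.~Krause, S.~Kakade and M.~Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. \emph{ICML}, 2010.
\bibitem{VB} E.~Vazquez and J.~Bect. Convergence properties of the expected improvement algorithm with fixed mean and covariance functions. \emph{J. Statist. Plann. Inference} 140, 2010.
\bibitem{Wang26} J.~Wang, H.~Wang, N.-Y.~Chiang, J.~Mueller, T.~Hartland and C.~G.~Petra. On the cumulative regret of efficient global optimization. arXiv:2603.25311, 2026.
\bibitem{WWCP} J.~Wang, H.~Wang, N.-Y.~Chiang and C.~G.~Petra. On the convergence rate of noisy Bayesian optimization with expected improvement. Preprint, 2025.
\bibitem{Yarotsky} D.~Yarotsky. Univariate interpolation by exponential functions and Gaussian RBFs for generic sets of nodes. \emph{J. Approx. Theory} 166, 2013.
\end{thebibliography}
\end{document}
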